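\documentclass[paper=a4]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qn}{\mathbf{n}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\qe}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\realgcd}{realgcd}

\title{Shortest Factorizations of Rational Motions\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

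\begin{document}

\maketitle

\begin{abstract}
  For an arbitrary rational motion of Euclidean $m$-space we decide
  whether it is a product of linearly parametrized rotations and
  translations, and we give a formula for the least number of factors.
  For $m=3$ this characterizes all monic motion polynomials that split
  into linear factors, without assuming that they are generic, reduced
  or bounded. It also determines all real co-factors that make a motion
  polynomial split, and the number of factorizations. Further
  consequences are a sharp degree bound and the length of a shortest
  open chain of such rotations that traces a given bounded rational curve.
\end{abstract}

\section{Introduction}

Heged\"us, Schicho and Schr\"ocker \cite{HSS} discovered that a generic
motion polynomial of degree $n$ over the dual quaternions splits into
linear factors in $n!$ ways. Each factor describes a rotation, so each
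factorization yields an open chain that performs the given motion. They
also observed that $t^2+1+\eps\qi$ does not split, and they left the
non-generic case open. The present paper removes all genericity
assumptions from their theorem, together with the restriction to
dimension three.

A good deal is known about the non-generic case. For bounded planar
motion polynomials, Gallet et al.\ \cite{GKLRSV} found the smallest real
co-factor after multiplication with which a planar factorization exists.
Li, Schicho and Schr\"ocker \cite{LSS19} proved that bounded spatial
motion polynomials have co-factors as well. Their degree bound is optimal
in the worst case, but their algorithm may return a co-factor when none
is needed. The work closest to ours is that of Li, Schr\"ocker, Skopenkov
and Scharler \cite{LSSS}. They characterized the \emph{reduced and
bounded} motion polynomials that split, and used the criterion to compute
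better co-factors. For unbounded motion polynomials, a sufficient
condition for the existence of a co-factor is \cite[Theorem~7]{LScS}, and
a necessary condition for splitting is \cite[Proposition~1]{LSSS}. In
higher dimensions, Li and Ye \cite{LY} decomposed rational curves on
classical groups and their inhomogeneous versions according to their
poles; algorithms are given in \cite{LLY2}. Recently, Li, Li and Ye
\cite{LLY1} showed that a rational curve of degree $2q$ on
$\mathrm{SO}_4$ is a product of at most $2q$ plane rotations.

We attach to every non-real pole $z$ of a rational motion of $\R^m$ an
integer $\ell_z$, which can be read off from Laurent expansions, and
prove that it is exactly the number of rotations with pole $z$ that a
factorization requires (Theorem~\ref{thm:main}). Moreover, the order of
the poles in a factorization can be prescribed at will. It follows that
a bounded motion of degree $2q$ is a product of at most
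$\lfloor(m+7)/2\rfloor q$ rotations, that this bound is sharp, and that
the open chains behind the version of Kempe's universality theorem in
\cite{LSS18} cannot be shortened (Section~\ref{sec:kinematics}). In
Section~\ref{sec:polynomials} we return to dual quaternions, extend the
criterion of \cite{LSSS} to all monic motion polynomials and find all
co-factors. Section~\ref{sec:reordering} extends the count $n!$ and the
hypercube linkage of \cite{HSS}.

Several tools are borrowed. Our rotations about the origin are the
``simple elements'' of loop group theory, and it is known that they
generate the rational loop group of $\mathrm{SO}_m$; see Donaldson, Fox
and Goertsches \cite{DFG}, who build on Uhlenbeck \cite{U}. Neighboring
lattices go back to Kneser \cite{K}. Reading factorizations as walks is
familiar from quaternion groups acting on trees and their products
\cite{BM,Se}, and poles are treated one at a time already in
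\cite{LSSS,LY}. What we add is a graph whose vertices are \emph{cosets}
of lattices, which accounts for the translational part of a motion, and
a closed formula for the distance in this graph.

\section{Preliminaries}

This section introduces the motions we want to factor, the admissible
factors, and the local invariants that appear in the main theorem.

Fix $m\ge2$. A star denotes complex conjugation, and a dot denotes the
standard scalar product, always extended bilinearly. A \emph{rational
motion} is a map $g\colon y\mapsto Ay+x$ with $A\in\mathrm{SO}_m(\R(t))$
and $x\in\R(t)^m$. We write $g=(A,x)$ and always assume $A(\infty)=I$ and
$x(\infty)=0$, as can be arranged by a change of parameter and frame.
These motions form a group $G$. The entries of $A$ are bounded on $\R$,
so they have no real poles. We call $g$ \emph{bounded} if $x$ has no real
poles either.

A \emph{place} is a complex number $z$ with $\operatorname{Im}z\ge0$. The
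\emph{elementary motions} at a real place $z$ are the translations
$(I,v/(t-z))$ with $v\in\R^m$, where $v=0$ is allowed. Now let $z$ be
non-real and let $u\in\C^m\setminus\{0\}$ be isotropic, that is,
$u\cdot u=0$. Since $u\cdot u^*>0$, we can define a linear map
$B=B_{z,u}$ by
\[
  Bu=\frac{t-z^*}{t-z}\,u,\qquad Bu^*=\frac{t-z}{t-z^*}\,u^*,\qquad
  By=y\quad\text{for }y\perp u,u^*.
\]
It lies in $\mathrm{SO}_m(\R(t))$ and depends only on $z$ and the line
$\C u$. The elementary motions at $z$ are the rotations $(B,p-Bp)$ with
center $p=\zeta u+\zeta^*u^*$, $\zeta\in\C$. Explicitly,
\begin{equation}
  \label{eq:center}
  p-Bp=\frac{\omega u}{t-z}+\frac{\omega^*u^*}{t-z^*},
  \qquad \omega=(z^*-z)\zeta .
\end{equation}
Geometrically, these are the rotations about a fixed affine subspace of
codimension two for which the cotangent of half the angle is a linear
function of $t$. For $m=3$, elementary motions are the same as monic
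linear motion polynomials (Lemma~\ref{lem:linear}). A
\emph{factorization of type} $(z_1,\dots,z_n)$ is an equation
$g=g_1\cdots g_n$ in which $g_j$ is elementary at $z_j$. Given a type,
$n_z$ denotes the number of indices $j$ with $z_j=z$.

Fix a non-real place $z$ and put $s=t-z$, $\OO=\C[[s]]$, $K=\C((s))$ and
$V=K^m$. For $\xi\in K$, let $\pole(\xi)$ be the negative of the order of
$\xi$ in $s$, with $\pole(0)=-\infty$. For a vector, a matrix or a subset
of $K$ we take the maximum over its entries or elements. The length of an
$\OO$-module, which is its dimension over $\C$, is denoted by $\len$. If
$U$ is a finitely generated $\OO$-module that spans $V$, its dual is
$U^\#=\{y\in V: y\cdot U\subset\OO\}$. Duality is an involution that
reverses inclusions, interchanges sums and intersections, and preserves
the lengths of quotients. By a \emph{lattice} we always mean such a module
$L$ with $L^\#=L$, and we use the word in non-degenerate subspaces of $V$
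as well. The standard lattice is $\Lambda_z=\OO^m$. Units of $\OO$ are
squares, so every lattice has an orthonormal basis $(b_j)$. Hence every
lattice in $V$ is generated by isotropic vectors, namely by the
$b_j\pm\ci b_l$ with $j\neq l$.

Let $X=p+L$ and $X'=p'+L'$ be cosets of lattices in $V$. We put
\[
  x=p'-p,\qquad S=L+L',\qquad T=S+\OO x
\]
and define
\begin{gather}
  d=\len(S/L),\qquad \mu=\len(T/S),\qquad \kappa=\pole(T\cdot S),\qquad
  \nu=\pole(T\cdot T)-\kappa,\notag\\
  \ell(X,X')=d+2\mu+2\nu.\label{eq:ell}
\end{gather}
When $p\in X$ and $p'\in X'$ vary, $x$ runs through a coset of $S$. So
these numbers depend only on $X$ and $X'$. They are symmetric in $X$ and
$X'$; for $d=d(L,L')$ this follows from $S/L\cong L'/(L\cap L')$ and
$(L\cap L')^\#=S$. Note that $\mu$ is the least non-negative integer with
$s^\mu x\in S$, and that
\[
  \nu=\max(0,\delta-\kappa),\qquad\text{where }\delta=\pole(x\cdot x).
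\]
Clearly, $\ell(X,X')=0$ if and only if $X=X'$. Finally, for $g=(A,x)\in G$
we set
\[
  \ell_z(g)=\ell(\Lambda_z,\,x+A\Lambda_z).
\]
This number vanishes unless $z$ is a pole of $A$ or $x$.

\section{Rational motions and shortest open chains}

In this section we determine all types in which a given rational motion
can be factored. Afterwards we make the invariants explicit and draw
conclusions about open chains.

\subsection{Factorization into elementary motions}

\begin{thm}
  \label{thm:main}
  A rational motion $g=(A,x)$ of $\R^m$ has a factorization of type
  $(z_1,\dots,z_n)$ if and only if
  \begin{enumerate}
  \item[(i)] at every real place $z$, the pole order of $x$ is at most
    $\min(1,n_z)$, and
  \item[(ii)] at every non-real place $z$, the number $n_z-\ell_z(g)$ is
    non-negative and even.
  \end{enumerate}
  In particular, $g$ is a product of elementary motions if and only if
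  all real poles of $x$ are simple. The least number of factors is then
  the number of real poles of $x$ plus $\sum_z\ell_z(g)$, the sum being
  taken over the non-real places.
\end{thm}

The proof needs four lemmas about a fixed non-real place $z$ and a
proposition that puts the places together. Two lattices $L$, $L'$ are
\emph{neighbors} if $d(L,L')=1$. Let $\Gamma_z$ be the graph whose
vertices are the cosets of lattices in $V$, and in which $p+L$ and
$p'+L'$ are adjacent if they intersect and $L$, $L'$ are neighbors. Our
first goal is to show that $\ell$ is the distance in $\Gamma_z$. We begin
with a standard normal form, in a version that lets us choose the plane
which is split off. It also holds in non-zero non-degenerate subspaces
of~$V$.

\begin{lem}[splitting]
  \label{lem:split}
  Let $L$, $L'$ be lattices and $a=\pole(L\cdot L')$. Then $a\ge0$, with
  equality only for $L=L'$. Suppose that $f\in L$ is isotropic, $y'\in L'$
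  and $\pole(f\cdot y')=a$. Then the plane $H=Kf+Ky'$ contains an
  isotropic vector $e$ with $e\cdot f=1$ such that
  \begin{equation}
    \label{eq:split}
    L=H_0\oplus N,\qquad L'=H_a\oplus N',\qquad
    \text{where } H_j=\OO s^{-j}e+\OO s^jf
  \end{equation}
  and $N$, $N'$ are lattices in $H^\perp$. If $L\ne L'$, vectors $f$ and
  $y'$ as above exist.
\end{lem}

\begin{proof}
  By self-duality, $a$ is the least integer with $s^aL'\subset L$, and
  also the least one with $s^aL\subset L'$. This proves the first claim.

  Multiply $y'$ by a unit so that $f\cdot y'=s^{-a}$, and put
  $e=s^ay'-\frac12s^{2a}(y'\cdot y')f$. Then $e\cdot e=0$ and
  $e\cdot f=1$. Moreover, $e,f\in L$ and $s^{-a}e,s^af\in L'$. The
  orthogonal projection $y\mapsto(y\cdot f)e+(y\cdot e)f$ onto $H$
  therefore maps $L$ onto $H_0\subset L$ and $L'$ onto $H_a\subset L'$.
  This gives \eqref{eq:split}.

  If $L\neq L'$, choose $y\in L$ and $y'\in L'$ with $y\cdot y'=s^{-a}$.
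  As $a\ge1$, Hensel's lemma provides $\zeta\in\OO$ with
  $y\cdot y+2\zeta+\zeta^2s^{2a}(y'\cdot y')=0$. Then
  $f=y+\zeta s^ay'\in L$ is isotropic and $\pole(f\cdot y')=a$.
\end{proof}

From \eqref{eq:split} we get $d(L,L')=a+d(N,N')$. In particular,
\begin{equation}
  \label{eq:closer}
  \text{if $L\ne L'$, then $L'$ has a neighbor $L''$ with
  $d(L,L'')=d(L,L')-1$,}
\end{equation}
namely $L''=H_{a-1}\oplus N'$.

We also record some inequalities. In the situation of \eqref{eq:ell}, let
$a=\pole(L\cdot L')$ and let $k$ be the least non-negative integer with
$s^kx\in L$. Then
\begin{equation}
  \label{eq:ineq}
  \mu\le k\le\kappa,\qquad a\le\kappa\le a+\mu\le d+\mu,\qquad
  \delta\le k+\mu .
\end{equation}
Indeed, $\mu\le k$ because $L\subset S$, and both $a$ and
$k=\max(0,\pole(x\cdot L))$ are at most $\kappa$. The bound
$\kappa\le a+\mu$ follows from $T\subset s^{-\mu}S$ and
$\pole(S\cdot S)=a$. For the last inequality write $s^\mu x=y+y'$ with
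$y\in L$, $y'\in L'$. Then
$s^{2\mu}x\cdot x=2s^\mu x\cdot y-y\cdot y+y'\cdot y'$ has pole order at
most $\max(k-\mu,0)=k-\mu$.

\begin{lem}
  \label{lem:neighbor}
  Let $L'$ and $L''$ be neighbors.
  \begin{enumerate}
  \item[(a)] $L''$ is determined by $L'$ and $L'+L''$.
  \item[(b)] For every lattice $L$, one of the modules $L+L'$ and $L+L''$
    contains the other, and the quotient has length one.
  \end{enumerate}
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:split}, $L'=H_0\oplus N$ and $L''=H_1\oplus N$. Put
  $J=L'\cap L''$, so that $J^\#=L'+L''$. The quotient $J^\#/J$ is killed
  by $s$ and has the $\C$-basis $s^{-1}e$, $f$. A lattice between $J$ and
  $J^\#$ equals neither of them, so it is
  $J+\OO(\alpha s^{-1}e+\beta f)$ with $(\alpha,\beta)\in\C^2\setminus\{0\}$.
  The square of the new generator is $2\alpha\beta/s$, which forces
  $\alpha\beta=0$. Thus $L'$ and $L''$ are the only lattices between $J$
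  and $J^\#$. This proves (a).

  The dual of $(L\cap J^\#)+J$ is $(L+J)\cap J^\#$, and the two modules
  agree by the modular law. So this module is a lattice between $J$ and
  $J^\#$, say $L'$. Then $L+L'=L+J$ is contained in $L+L''$, the latter
  equals $L+J^\#$, and the quotient is isomorphic to
  $J^\#/((L+J)\cap J^\#)=J^\#/L'$.
\end{proof}

In the next two proofs, double primes mark the data that \eqref{eq:ell}
attaches to the pair $(X,X'')$.

\begin{lem}
  \label{lem:step}
  If $X'$ and $X''$ are adjacent, then $\ell(X,X'')-\ell(X,X')=\pm1$ for
  every vertex $X$.
\end{lem}

\begin{proof}
  Choose $p'\in X'\cap X''$ and write $X=p+L$, $X'=p'+L'$, $X''=p'+L''$.
  Then both pairs have the same $x$, $k$ and $\delta$. By
  Lemma~\ref{lem:neighbor} and symmetry we may assume that $S\subset S''$
  and $d''=d+1$. We have to show that $\mu''+\nu''$ equals $\mu+\nu$ or
  $\mu+\nu-1$.

  From $sS''\subset S$ we get $\mu''\in\{\mu,\mu-1\}$ and
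  $\pole(x\cdot S'')\le\kappa+1$. From $sL''\subset L'$ we get
  $\pole(S''\cdot S'')=\pole(L\cdot L'')\le a+1\le\kappa+1$. Hence
  $\kappa''\in\{\kappa,\kappa+1\}$ and $\nu''\in\{\nu,\nu-1\}$. This
  settles the case $\mu''=\mu$.

  If $\mu''=\mu-1$, the vector $s^{\mu''}x$ lies in $S''$ but not in $S$.
  Therefore $S''=S+\OO s^{\mu''}x$ and $T''=T$, which gives
  $\kappa''=\max(\kappa,\delta-\mu'')$. Applying \eqref{eq:ineq} to both
  pairs, we find $\delta-\mu''\le k\le\kappa$. So $\kappa''=\kappa$ and
  $\nu''=\nu$.
\end{proof}

\begin{lem}[descent]
  \label{lem:descent}
  If $X\ne X'$, then one of the two vertices can be replaced by an
  adjacent vertex in such a way that $\ell(X,X')$ decreases.
\end{lem}

\begin{proof}
  We may interchange $X$ and $X'$, and we may change $x=p'-p$ by any
  element of $S$. Once $p$ and $p'$ are fixed, we specify a neighbor
  $L''$ of $L'$ and take $X''=p'+L''$. This vertex is adjacent to $X'$,
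  and $x$ and $\delta$ stay the same.

  If $\mu=0$, then $L\ne L'$. We take $x=0$ and use \eqref{eq:closer}.
  From now on let $\mu\ge1$.

  \emph{Step 1: the planar case.} Suppose that there is a splitting
  \eqref{eq:split} with
  \begin{equation}
    \label{eq:planar}
    x\in H\qquad\text{and}\qquad\pole(x\cdot f)=a+\mu .
  \end{equation}
  Then $x=\xi s^{-a}e+\eta f$ with $\pole(\xi)=\mu$ and
  $\pole(\eta)\le\mu$, and $\kappa=a+\mu$ by \eqref{eq:ineq}. Take
  $L''=H_{a+1}\oplus N'$. Since $S\subset S''$, we have $d''=d+1$,
  $\mu''\le\mu$ and $\nu''\le\nu$. If $\pole(\eta)<\mu$, then
  $\mu''=\mu-1$. If $\pole(\eta)=\mu$, then $\delta=a+2\mu>\kappa$ and
  $\kappa''\ge\pole(x\cdot s^{-a-1}e)=\kappa+1$, whence $\nu''<\nu$. In
  both cases $\ell$ decreases.

  This covers the case $L=L'$. For then $a=0$, and $y'=s^\mu x$ lies in
  $L$ but not in $sL$. As $L$ is generated by isotropic vectors, there is
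  an isotropic $f\in L$ for which $f\cdot y'$ is a unit. The splitting
  given by $f$ and $y'$ satisfies \eqref{eq:planar}.

  \emph{Step 2: a first splitting.} Let $L\ne L'$, so that $a\ge1$. Take
  any splitting \eqref{eq:split} and write
  \[
    x=\xi s^{-a}e+\eta f+w,\qquad w\in H^\perp,\qquad
    \rho=\max(\pole(\xi),\pole(\eta)).
  \]
  After adding $s^{-a}e\in S$ to $x$ if necessary, we have $\rho\ge0$.
  Interchanging $X$ and $X'$ replaces $(e,f)$ by $(s^af,s^{-a}e)$ and
  $(\xi,\eta)$ by $(-\eta,-\xi)$. So we may assume $\pole(\xi)=\rho$.
  Let $\mu_w$ and $\kappa_w$ be the invariants of the pair $(N,w+N')$ in
  $H^\perp$; for $H^\perp=0$ they are $0$ and $-\infty$. Because
  $S=(\OO s^{-a}e+\OO f)\oplus(N+N')$, we have
  \[
    \mu=\max(\rho,\mu_w),\qquad\kappa=\max(a+\rho,\kappa_w).
  \]
  If $\rho<\mu$, take $L''=H_{a-1}\oplus N'$. In these two formulas this
  replaces $a$ by $a-1$ and $\rho$ by $\rho+1$. Thus $\mu''=\mu$,
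  $\kappa''=\kappa$ and $d''=d-1$, and $\ell$ decreases.

  \emph{Step 3: a second splitting.} There remains the case $\rho=\mu$,
  in which $\pole(x\cdot f)=a+\mu=\kappa$. Write $s^\mu x=y+y'$ with
  $y\in L$ and $y'\in L'$. If $d=a$, then $N=N'$ and $S=\OO f+L'$, and we
  choose $y\in\OO f$. Since $f\cdot y\in\OO$ and $a\ge1$, we have
  $\pole(f\cdot y')=a$. We now discard the first splitting and use the
  one that Lemma~\ref{lem:split} attaches to $f$ and this $y'$.

  If $d=a$, the new splitting satisfies \eqref{eq:planar} and Step~1
  applies. If $d>a$, then $N\ne N'$. By \eqref{eq:closer}, $N'$ has a
  neighbor $N''$ with $d(N,N'')=d(N,N')-1$. For $L''=H_a\oplus N''$ we get
  $d''=d-1$. Further, $y'\in H_a\subset L''$ gives $\mu''\le\mu$, and
  $\kappa''\ge\pole(x\cdot f)=\kappa$ gives $\nu''\le\nu$. Again $\ell$
  decreases.
\end{proof}

Lemma~\ref{lem:descent} and induction yield a walk of length $\ell(X,X')$
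from $X$ to $X'$. By Lemma~\ref{lem:step}, every walk between these
vertices is at least as long, and its length has the same parity. No
vertex is isolated, since any lattice can be written as $H_0\oplus N$
and then has the neighbor $H_1\oplus N$. So a walk can always be
prolonged by going forth and back. We conclude:
\begin{equation}
  \label{eq:walks}
  \text{a walk of length $n$ from $X$ to $X'$ exists}
  \iff n-\ell(X,X')\in\{0,2,4,\dots\}.
\end{equation}

For a real place $z$ we use a much simpler graph $\Gamma_z$. With
$s=t-z$, its vertices are the cosets of $\Lambda_z=\R[[s]]^m$ in
$\R((s))^m$, and $p+\Lambda_z$ is adjacent to $p'+\Lambda_z$ if
$p'-p\in s^{-1}\Lambda_z$. In particular, every vertex is adjacent to
itself. For $(A,x)\in G$ and real $z$ we have $A\Lambda_z=\Lambda_z$. At
every place, real or not, $G$ acts on $\Gamma_z$ by graph automorphisms.

Let $(g_1,\dots,g_n)$ be a sequence of elementary motions of type
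$(z_1,\dots,z_n)$. For each place $z$ we form the list that consists of
$\Lambda_z$ and of the vertices $g_1\cdots g_j\Lambda_z$ with $z_j=z$, in
the order of increasing $j$.

\begin{prop}
  \label{prop:global}
  For a fixed type, this construction is a bijection between the
  sequences of elementary motions of that type and the families that
  consist, for every place $z$, of a walk of length $n_z$ in $\Gamma_z$
  starting at $\Lambda_z$. A motion $g\in G$ equals $g_1\cdots g_n$ if and
  only if, for every $z$, the walk in $\Gamma_z$ ends at $g\Lambda_z$.
\end{prop}

\begin{proof}
  We make three observations.

  (1) \emph{An elementary motion at $z$ fixes $\Lambda_{z'}$ for all
  places $z'\ne z$.} Indeed, neither the motion nor its inverse has a pole
  at $z'$.

  (2) \emph{Only the identity fixes all $\Lambda_z$.} A motion that fixes
  them all has no pole at any place. Being real, it has no pole in $\C$.
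  So it is constant, and its value at infinity is the identity.

  (3) \emph{The map $g\mapsto g\Lambda_z$ is a bijection from the
  elementary motions at $z$ to the vertices adjacent to $\Lambda_z$.} This
  is clear for real $z$. Let $z$ be non-real, $\Lambda=\Lambda_z$ and
  $B=B_{z,u}$. There is an orthogonal decomposition
  $\Lambda=(\OO u+\OO u^*)\oplus N$, and
  $B\Lambda=(\OO s^{-1}u+\OO su^*)\oplus N$. Hence $B\Lambda$ is a
  neighbor of $\Lambda$, and $\Lambda+B\Lambda=\Lambda+\OO s^{-1}u$
  determines the line $\C u$. Conversely, let $L$ be a neighbor of
  $\Lambda$. By Lemma~\ref{lem:split}, $\Lambda+L=\Lambda+\OO s^{-1}e$
  with an isotropic $e\in\Lambda\setminus s\Lambda$. The constant term $u$
  of $e$ is isotropic and non-zero, and $L=B_{z,u}\Lambda$ by
  Lemma~\ref{lem:neighbor}(a). Finally, the rotation with linear part $B$
  and center $p=\zeta u+\zeta^*u^*$ maps $\Lambda$ to
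  $p+B\Lambda=\zeta^*u^*+B\Lambda$. As $\zeta$ runs through $\C$, we obtain
  each coset of $B\Lambda$ that meets $\Lambda$ exactly once.

  By (1) and (3), the lists constructed above are walks, and they end at
  $g_1\cdots g_n\Lambda_z$. Conversely, let a family of walks be given and
  suppose that $g_1,\dots,g_{j-1}$ have been found. The next vertex $X$ of
  the walk at $z_j$ is adjacent to $g_1\cdots g_{j-1}\Lambda_{z_j}$. By
  (3), there is exactly one elementary motion $g_j$ at $z_j$ with
  $g_j\Lambda_{z_j}=(g_1\cdots g_{j-1})^{-1}X$, and by (1) it does not
  change the current vertex at any other place. This proves bijectivity.
  The last claim is (2), applied to $g^{-1}g_1\cdots g_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:global}, a factorization of the given type
  exists if and only if each $\Gamma_z$ contains a walk of length $n_z$
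  from $\Lambda_z$ to $g\Lambda_z$. For real $z$ we have
  $g\Lambda_z=x+\Lambda_z$, and this is condition (i). For non-real $z$ it
  is condition (ii), by \eqref{eq:walks}.
\end{proof}

\subsection{Computing the length}

No lattices are needed to evaluate $\ell_z(g)$. For $g=(A,x)$, the modules
$S$ and $T$ are generated by $\Lambda_z$ and the columns of $A$ and of
$(A\,|\,x)$, respectively. By the Smith normal form we get the following
description, in which all pole orders are taken at $z$ and the empty
minor is~$1$.
\begin{itemize}
\item $d$ is the largest pole order of a minor of $A$.
\item $d+\mu$ is the largest pole order of a minor of $(A\,|\,x)$.
\item $\kappa$ is the largest pole order of an entry of $A$, $x$ or
  $A^{\mathsf T}x$.
\item $\delta$ is the pole order of $x\cdot x$.
\end{itemize}
With these four numbers, $\ell_z(g)=d+2\mu+2\max(0,\delta-\kappa)$. A
shortest factorization is obtained by building shortest walks with
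Lemma~\ref{lem:descent} and converting them into factors as in the proof
of Proposition~\ref{prop:global}.

\begin{rem}
  The four numbers do not change if $g$ is extended to $\R^{m+1}$ by the
  identity on the new coordinate. Hence extra dimensions never shorten a
  factorization. For example, spatial factorizations of a planar motion
  are never shorter than the best planar one.
\end{rem}

\subsection{Kinematic consequences}
\label{sec:kinematics}

A factorization of a bounded motion into $n$ elementary rotations
describes an open chain of $n$ revolute joints, all of them parametrized
linearly by $t$. Consecutive axes may coincide, and we count them
separately even then. The \emph{degree} of a bounded motion $(A,x)$ is the
degree of the least common denominator of the entries of $A$ and $x$, as
in \cite{LY}. It is even.

\begin{cor}
  \label{cor:degree}
  A bounded rational motion $(A,x)$ of $\R^m$ of degree $2q$ is a product
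  of at most $\lfloor(m+7)/2\rfloor\,q$ elementary rotations. If $x=0$, at
  most $\lfloor m/2\rfloor\,q$ are needed. Both bounds are attained for
  all $m\ge2$ and $q\ge1$.
\end{cor}

\begin{proof}
  At a non-real place $z$ let $a$ and $k$ be as in \eqref{eq:ineq}, with
  $L=\Lambda_z$ and $L'=A\Lambda_z$, and put $q_z=\max(a,k)$. Then
  $q=\sum_zq_z$. Repeated use of Lemma~\ref{lem:split} splits off
  $j\le m/2$ planes with exponents $q_z\ge a_1\ge\dots\ge a_j\ge1$ and
  $d=a_1+\dots+a_j$. For $x=0$ we have $\ell_z=d\le jq_z$, which gives the
  second bound.

  In general, \eqref{eq:ineq} implies $\nu\le\mu\le q_z$, so
  $\ell_z\le(j+4)q_z$. This suffices if $2j<m$. If $2j=m$, the planes span
  $V$. In at least one of them, the component of $x$ needs the full
  exponent $\mu$ to be moved into $S$, and therefore $\kappa\ge a_j+\mu$.
  Together with $\delta\le q_z+\mu$ this yields $\nu\le q_z-a_j$ and
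  \[
    \ell_z\le(j-1)q_z+a_j+2q_z+2(q_z-a_j)\le(j+3)q_z
    =\lfloor(m+7)/2\rfloor\,q_z .
  \]

  For sharpness let $A=B_{\ci,u_1}^q\cdots B_{\ci,u_j}^q$, where the $j$
  planes of rotation are mutually orthogonal. For $j=\lfloor m/2\rfloor$
  and $x=0$ we get $\ell_{\ci}=jq$. For $j=\lfloor(m-1)/2\rfloor$ choose a
  real vector $v\ne0$ orthogonal to all planes and put $x=v/(t^2+1)^q$.
  Then $d=jq$, $\mu=\kappa=q$ and $\delta=2q$, so $\ell_{\ci}=(j+4)q$.
\end{proof}

For $m=4$ and $x=0$ the upper bound is the theorem of \cite{LLY1}
mentioned in the introduction.

Next we prescribe only one trajectory. Let $x=(x_1,\dots,x_m)/x_0$ be a
bounded rational curve, given by real polynomials without common factor,
and choose the origin at $x(\infty)$. Its degree is $\deg x_0$ and its
\emph{circularity} is $\frac12\deg\gcd(x_0,x_1^2+\dots+x_m^2)$.

\begin{cor}
  \label{cor:curve}
  Let $x$ be a bounded rational curve in $\R^m$ of degree $2q$ and
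  circularity $\sigma$. The least $n$ such that $x(t)$ is the trajectory of
  a point under a product of $n$ elementary rotations is $3q-2\sigma$.
\end{cor}

\begin{proof}
  The point has to be $x(\infty)=0$, so the motions in question are those
  of the form $g=(A,x)$. At a non-real place $z$, the numbers $k$ and
  $\delta$ depend only on $x$. The polynomials $x_0$ and $\sum_{i\ge1}x_i^2$
  vanish there to the orders $k$ and $2k-\delta$. Hence
  \[
    3q-2\sigma=\sum_z\bigl(3k-2\min(k,2k-\delta)\bigr)
    =\sum_z\max(k,2\delta-k).
  \]
  For every $A$, the inequalities \eqref{eq:ineq} give
  $\ell_z\ge d+\mu\ge k$ and
  \[
    \ell_z\ge d+2\mu+\delta-\kappa\ge\mu+\delta\ge2\delta-k .
  \]
  By Theorem~\ref{thm:main}, this proves the lower bound.

  Now let $z$ be a place with $k>0$. As at the end of Step~1 in the proof
  of Lemma~\ref{lem:descent}, there is a splitting $\Lambda_z=H_0\oplus N$
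  with $x=\xi e+\eta f$ and $\pole(\xi)=k$. Then $\pole(\eta)=\delta-k$.
  Put $L_z=H_k\oplus N$. The pair $(\Lambda_z,x+L_z)$ has $d=k$,
  $\mu=\max(0,\delta-k)$ and $\kappa\ge\pole(x\cdot s^{-k}e)=\delta$, so its
  distance is $\max(k,2\delta-k)$. At all other places put $L_z=\Lambda_z$.
  By \eqref{eq:walks} and Proposition~\ref{prop:global}, some motion maps
  every $\Lambda_z$ to $L_z$. Its linear part $A$ satisfies
  $A\Lambda_z=L_z$ for all $z$, and $(A,x)$ attains the bound.
\end{proof}

For $m=3$, chains of this length are the starting point of the linkages in
\cite{LSS18}. The corollary shows that they are optimal for every single
curve, and that the same length suffices in all dimensions.

\section{Motion polynomials and their co-factors}
\label{sec:polynomials}

We now specialize to $m=3$ and identify $\R^3$ with the vectorial
quaternions. A bar denotes quaternion conjugation, $t$ and $\eps$ are
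central, and $\eps^2=0$. A \emph{monic motion polynomial} is a monic
polynomial $M=P+\eps D$ with $P,D\in\HS[t]$ whose norm $M\qe M$ is real.
Following the convention of \cite{HSS}, it defines the motion
\[
  g_M\colon y\mapsto PyP^{-1}+DP^{-1}.
\]
We have $g_M\in G$ and $g_{MM'}=g_Mg_{M'}$. The norm $P\qe P$ is
non-negative on $\R$, so it is a product of $n=\deg M$ polynomials
$(t-z_j)(t-z_j^*)$ with places $z_j$. We call $z_1,\dots,z_n$ the
\emph{places of $M$}. We say that $M$ \emph{splits} if it is a product of
monic linear motion polynomials.

\begin{lem}
  \label{lem:linear}
  The factorizations of $M$ into monic linear motion polynomials
  correspond bijectively to those factorizations of $g_M$ whose type is an
  ordering of the places of $M$.
\end{lem}

\begin{proof}
  The polynomial $t-h'-\eps h''$ is a motion polynomial if and only if
  $h''$ is vectorial and orthogonal to $h'$. If $h'=z$ is real, we obtain
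  the translation by $-h''/(t-z)$. Otherwise $h'=\alpha+\beta\qn$ with
  $\alpha\in\R$, $\beta>0$ and a unit vector $\qn$, and the place is
  $z=\alpha+\ci\beta$. Complete $\qn$ to a positive orthonormal basis
  $(b_1,b_2,\qn)$ and put $u=b_1+\ci b_2\in\HS\otimes\C$. The map
  $\qn\mapsto\C u$ is a bijection from the unit vectors to the isotropic
  lines. From $\qn u=-\ci u=-u\qn$ we get
  \[
    (t-h')u=(t-z^*)u,\qquad u(t-h')=(t-z)u .
  \]
  So the linear part of the motion is $B_{z,u}$, and for
  $-h''=\omega u+\omega^*u^*$ the translation part is \eqref{eq:center}.
  Thus monic linear motion polynomials with place $z$ correspond
  bijectively to elementary motions at $z$.

  It remains to note that $M$ is determined by $g_M$ and its norm. If
  $g_M=g_{M'}$, then $P^{-1}P'$ commutes with all vectors, and hence
  $M'=\varphi M$ with $\varphi\in\R(t)$. Equality of the norms and monicity
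  force $\varphi=1$.
\end{proof}

Let $\realgcd$ denote the monic real polynomial of largest degree that
divides the given quaternion polynomials. We define
\[
  c=\realgcd(P),\qquad Q=P/c,\qquad r=\realgcd(c,D),\qquad
  \gamma=\realgcd(c,\qe QD,D\qe Q).
\]
For a monic irreducible quadratic $F\in\R[t]$, let $v_F$ be the exponent
of the largest power of $F$ that divides a polynomial, with
$v_F(0)=\infty$. Finally, put
\[
  W=\prod_FF^{\max\left(0,\;v_F(c\gamma)-v_F(rD\qe D)\right)} .
\]

\begin{thm}
  \label{thm:cofactor}
  Let $M$ be any monic motion polynomial and let $R\in\R[t]$ be monic.
  Then $RM$ splits if and only if $c/r$ has no multiple real zero and $W$
  divides $R$. In particular, $M$ splits if and only if $c/r$ has no
  multiple real zero and $W=1$.
\end{thm}

\begin{proof}
  We apply Theorem~\ref{thm:main} to $g_{RM}=g_M=(A,x)$ and the places of
  $RM$, whose norm is $R^2c^2Q\qe Q$. Note that $Ay=QyQ^{-1}$ and $xQ=D/c$.

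  Let $z$ be real. Then $Q(z)$ is non-zero and hence invertible. So $x$ has
  a pole at $z$ exactly if $c/r$ has a zero there, and of the same order.
  This order is at most $n_z$, the multiplicity of $z$ in $Rc$. Therefore
  condition (i) says that $c/r$ has no multiple real zero.

  Let $z$ be non-real, $F=(t-z)(t-z^*)$ and $v=v_F$. A quaternion
  polynomial is divisible by $s^j$ in $\HS\otimes\OO$ if and only if it is
  divisible by $F^j$ in $\HS[t]$. An isomorphism
  $\HS\otimes\C\cong\C^{2\times2}$ identifies $\HS\otimes\OO$ with
  $\OO^{2\times2}$, the norm with the determinant, $V$ with the trace-free
  matrices over $K$, and $\Lambda_z$ with those over $\OO$. As $v(Q)=0$, the
  Smith normal form of $Q$ is $Q=U\Delta U'$ with
  $U,U'\in\mathrm{GL}_2(\OO)$, $\Delta=\operatorname{diag}(1,s^b)$ and
  $b=v(Q\qe Q)$. Conjugation by $U$ or $U'$ preserves $\Lambda_z$. Thus
  $S=\Lambda_z+A\Lambda_z$ satisfies
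  \[
    U^{-1}SU=\Lambda_z+\Delta\Lambda_z\Delta^{-1}
    =\left\{\begin{pmatrix}y_1&y_2\\y_3&-y_1\end{pmatrix}:
      y_1,\,s^by_2,\,y_3\in\OO\right\}
    =\{y\in V:y\Delta\in\OO^{2\times2}\}.
  \]
  It follows that $a=d=b$ and $S=\{y\in V:yQ\in\OO^{2\times2}\}$. Since
  $xQ=D/c$, we obtain
  \[
    \mu=\max(0,v(c)-v(D))=v(c)-v(r).
  \]
  Next, $\kappa$ is the maximum of $a$ and the pole orders of
  $x=D\qe Q/(cQ\qe Q)$ and $A^{-1}x=\qe QD/(cQ\qe Q)$, while
  $x\cdot x=D\qe D/(c^2Q\qe Q)$. Hence
  \[
    \kappa=b+v(c)-v(\gamma),\qquad\delta=b+2v(c)-v(D\qe D).
  \]
  Altogether,
  \begin{equation}
    \label{eq:ellM}
    \ell_z(g_M)=b+2v(c)-2v(r)+2\max\bigl(0,\,v(c\gamma)-v(D\qe D)\bigr).
  \end{equation}
  On the other hand, $n_z=b+2v(c)+2v(R)$. The difference $n_z-\ell_z$ is
  even, and it is non-negative if and only if
  $v(R)\ge v(c\gamma)-v(rD\qe D)$. So condition (ii) says that $W$ divides
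  $R$. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\begin{rem}
  Suppose that $M$ is reduced ($r=1$) and bounded ($c$ has no real zero).
  Then $W=1$ means that $c\gamma$ divides $D\qe D$. This is the criterion
  of \cite[Theorem~1]{LSSS}, where the polynomial $\gamma$ was introduced.
  A co-factor is derived from the criterion in that paper, and for such
  $M$ we claim no novelty for the fact that $WM$ splits. Even for such $M$,
  however, the criterion does not apply to the non-reduced polynomials
  $RM$. Theorem~\ref{thm:cofactor} adds that the multiples of $W$ are the
  only co-factors.
\end{rem}

\begin{example}
  Let $F=t^2+1$ and $M=(F^q+\eps\qi)(t-\qi)^b$ with $q\ge1$ and $b\ge0$.
  This motion rotates about an axis and oscillates along it. We have
  $c=F^q$, $r=1$, $\gamma=F^{\min(q,b)}$ and $D\qe D=F^b$. By
  \eqref{eq:ellM}, the least number of linear factors in a real multiple of
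  $M$ is
  \[
    4q+b\quad(b\le q),\qquad 6q-b\quad(q\le b\le2q),\qquad
    2q+b\quad(b\ge2q).
  \]
  Thus the polynomial $t^2+1+\eps\qi$ from \cite{HSS} needs four rotations.
  The case $q=b=1$ is a vertical Darboux motion and needs five, the number
  achieved for such a motion in \cite[Example~5]{LSS19}. For $b=0$ we see
  that the non-reduced polynomial $F^j(F^q+\eps\qi)$ splits exactly for
  $j\ge q$.
\end{example}

\begin{example}
  The polynomials $t(t^2+1)+\eps(\qi+t\qj)$ and $t(t^2+1)+\eps\qi$ are
  unbounded and have $r=\gamma=1$. The first one has $D\qe D=t^2+1$, so it
  splits. The second one has $W=t^2+1$. No real multiple of $t^2+\eps\qi$
  splits.
\end{example}

\section{Reordering factors and closed linkages}
\label{sec:reordering}

In Proposition~\ref{prop:global} the walks depend on the type only through
the multiplicities $n_z$. We use this to extend the two remaining parts of
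the generic theory of \cite{HSS}: the number of factorizations and the
linkage that they form.

\begin{thm}
  \label{thm:number}
  Let $M$ be a monic motion polynomial of degree $n$ whose places have the
  multiplicities $n_z$, and let $c$ be as above.
  \begin{enumerate}
  \item[(a)] If all zeros of $c$ are real and simple, then $M$ has exactly
    one factorization for each ordering of its places, and hence
    $n!/\prod_zn_z!$ factorizations in total.
  \item[(b)] Otherwise, either $M$ does not split, or it has infinitely many
    factorizations for each ordering of its places. In the second case they
    include a family that is parametrized injectively by a real affine
    space of dimension
    \[
      2\sum_Fv_F(c)+3\sum_{z\in\R,\ n_z>0}(n_z-1).
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  In case (a), $M$ splits by Theorem~\ref{thm:cofactor}. So assume that $M$
  splits. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:global}, the
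  factorizations with a given ordering correspond to the families of walks
  of length $n_z$ from $\Lambda_z$ to $g_M\Lambda_z$, and such walks exist.
  For real $z$ with $n_z>0$ they form an affine space of dimension
  $3(n_z-1)$. Here $n_z$ is the multiplicity of $z$ in~$c$.

  Let $z$ be a non-real place, a zero of $F$, and put $l=n_z$. We saw in the
  proof of Theorem~\ref{thm:cofactor} that $l=d+2v_F(c)$. Fix one of the
  walks in question, let $L_0=\Lambda_z,L_1,\dots,L_l$ be its lattices, and
  put $\Sigma=L_0+\dots+L_l$. Consider all walks from $\Lambda_z$ with these
  lattices. They are the tuples in $\prod_jV/L_j$ that start with zero and
  whose consecutive entries agree modulo $L_{j-1}+L_j$. They form a complex
  vector space of dimension $l$, and the end point is a linear map onto
  $\Sigma/L_l$. So those that end at $g_M\Lambda_z$ form a complex affine
  space of dimension
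  \begin{equation}
    \label{eq:fibre}
    l-\len(\Sigma/L_l)=l-\len(\Sigma/L_0).
  \end{equation}
  By Lemma~\ref{lem:neighbor}(b), the module $L_0+L_j$ grows or shrinks by
  length one in each step. It shrinks $(l-d)/2=v_F(c)$ times. In these steps
  $L_0+\dots+L_j$ does not grow, and in the others it grows by length at
  most one. Thus \eqref{eq:fibre} is at least $v_F(c)$. This proves (b).

  If $v_F(c)=0$, then $L_0+L_j$ grows in every step. So $\Sigma=L_0+L_l$, and
  \eqref{eq:fibre} is zero. It remains to see that the lattices are unique.
  A one-dimensional space contains only one lattice, so for $m=3$ we always
  have $N=N'$ in \eqref{eq:split}. Hence $(L_0+L_j)/L_j$ is cyclic and has
  only one submodule of length one. As $L_{j-1}\subset L_0+L_j$, this
  submodule is $(L_{j-1}+L_j)/L_j$. By Lemma~\ref{lem:neighbor}(a), $L_j$
  determines $L_{j-1}$, and (a) follows.
\end{proof}

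For a generic motion polynomial we have $c=1$ and $n_z\le1$, and (a) gives
the $n!$ factorizations of \cite{HSS}.

\begin{cor}
  \label{cor:grid}
  Let $g$ be a rational motion of $\R^3$ and let $(n_z)$ be multiplicities
  that satisfy conditions (i) and (ii) of Theorem~\ref{thm:main}. Then $g$ is
  contained in the relative motion of two links of a linkage with
  $\prod_z(n_z+1)$ links whose link graph is the Cartesian product of paths
  of lengths $n_z$. The joints that belong to non-real places are revolute,
  and those that belong to real places are prismatic.
\end{cor}

\begin{proof}
  For each place $z$ fix a walk $X_{z,0},\dots,X_{z,n_z}$ from $\Lambda_z$ to
  $g\Lambda_z$. Let $J=(j_z)$ be a tuple with $0\le j_z\le n_z$. By
  Proposition~\ref{prop:global}, applied to the initial parts of the walks,
  there is a unique $g_J\in G$ with $g_J\Lambda_z=X_{z,j_z}$ for all $z$. Let
  the link $J$ move according to $g_J$. If $J'$ arises from $J$ by increasing
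  $j_z$ by one, we compute $g_{J'}$ with a type that ends in $z$ and find that
  $g_J^{-1}g_{J'}$ is elementary at $z$. So these two links can be connected
  by a joint of the stated kind. The links $(0)$ and $(n_z)$ perform the
  identity and $g$.
\end{proof}

If $n_z\le1$ for all $z$, the link graph is the hypercube of \cite{HSS}. As
there, we do not assert that the linkage has mobility one. If only one place
occurs, it is just an open chain.

\section{Conclusion}

Whether a rational motion factors into linearly parametrized rotations and
translations, and how many factors it takes, is decided at each pole
separately. At a non-real pole the answer is a graph distance, given by four
pole orders. For monic motion polynomials this settles existence and number
of factorizations and the smallest real co-factor, with no exceptional cases.

Our lower bounds concern linearly parametrized factors. We have not
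determined how many joints are needed if each joint may be driven by an
arbitrary rational function. Nor have we treated indefinite orthogonal groups,
where $u\cdot u^*$ can vanish and observation (3) in the proof of
Proposition~\ref{prop:global} is no longer available.

\end{document}
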